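\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

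\begin{document}

\title[MAD FAMILIES WITH PSEUDOCOMPACT HYPERSPACES]{MAD FAMILIES WITH PSEUDOCOMPACT HYPERSPACES, ALMOST IN ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a maximal almost disjoint family whose Isbell--Mr\'owka space has a pseudocompact Vietoris hyperspace if $\fs<\aleph_\omega$, if $\fs=\fb$, or if $\fs=\fc$ is regular. In particular, there is one whenever $\fc\leq\aleph_{\omega+1}$. We also show that if there is none, then some inner model has a measurable cardinal. The question in ZFC alone remains open.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to construct MAD families with pseudocompact hyperspaces under hypotheses that can only fail in the presence of large cardinals in inner models. Rodrigues and Tomita \cite{RT} obtained such families in two particular forcing extensions. We obtain them, for instance, in every model of $\fc\leq\aleph_{\omega+1}$. As far as we know, this is new even for $\fc=\aleph_2$.

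\begin{definition}
For a space $X$, the hyperspace $\CL(X)$ consists of the nonempty closed subsets of $X$. It carries the Vietoris topology, whose basic open sets are
\[\langle U_0,\dots,U_k\rangle=\Big\{F: F\subseteq\bigcup_{i\leq k}U_i\text{ and }F\cap U_i\neq\emptyset\text{ for all }i\leq k\Big\}\]
with $U_0,\dots,U_k$ open in $X$.
\end{definition}

Ginsburg \cite{Gin} asked how the pseudocompactness of $\CL(X)$ is related to that of $X^\omega$. Hru\v s\'ak, Hern\'andez-Hern\'andez and Mart\'inez-Ruiz \cite{HHM} studied this question for the following spaces.

\begin{definition}
A family $\A$ of infinite subsets of $\omega$ is almost disjoint (AD) if distinct members have finite intersection. It is MAD if it is infinite and maximal with this property. In the Isbell--Mr\'owka space $\Psi(\A)=\omega\cup\A$, the points of $\omega$ are isolated and the sets $\{A\}\cup(A\setminus n)$ form a local base at $A\in\A$. A MAD family $\A$ is called pseudocompact if $\CL(\Psi(\A))$ is pseudocompact.

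We write $\I(\A)$ for the ideal generated by $\A$ and the finite sets. A MAD family $\A$ is completely separable if every subset of $\omega$ outside $\I(\A)$ contains a member of $\A$.
\end{definition}

By \cite{HHM}, all MAD families are pseudocompact under $\mathfrak p=\fc$, and some MAD family is not under $\mathfrak h<\fc$. That paper left the following question.

\begin{prob}\label{prob:main}
Does ZFC prove that there is a pseudocompact MAD family?
\end{prob}

Several partial answers are known. Rodrigues and Tomita \cite{RT} found examples of size $\omega_1$ in the Cohen model and in the extension by a finite support iteration of length $\omega_1$. Guzm\'an, Hru\v s\'ak, Rodrigues, Todor\v cevi\'c and Tomita \cite{GHRTT} showed that all MAD families are pseudocompact if and only if $\mathrm{MA}_\fc(\mathcal P(\omega)/\mathrm{fin})$ holds. Corral and Rodrigues obtained examples from $\fa<\fs$ \cite{CR1}, and from each of $\mathfrak{ap}=\fc$ and $\diamondsuit(\fb)$ \cite{CR2}. Most recently, Rodrigues and Ynone \cite{RY} obtained them from $\fb=\fc$.

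We refer to \cite{Blass} for cardinal characteristics. A set $S$ splits $X$ if $X\cap S$ and $X\setminus S$ are both infinite. The number $\fs$ is the least size of a family that splits every infinite subset of $\omega$, the number $\fb$ is the least size of a $\leq^*$-unbounded subset of $\omega^\omega$, and $\fa$ is the least size of a MAD family. Recall that $\fb$ is regular and uncountable and that $\cf\fs>\omega$. We write $\cof([\mu]^\omega)$ for the least size of a cofinal subset of $([\mu]^\omega,\subseteq)$.

\begin{theorem}\label{thm:main}
Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $\fs=\fb$.
\item Every singular cardinal $\mu<\fs$ of countable cofinality satisfies $\cof([\mu]^\omega)\leq\mu^+$ and $\square_\mu$.
\end{enumerate}
Then there is a completely separable pseudocompact MAD family of size $\fc$. In particular, there is one if $\fs<\aleph_\omega$, since (b) is then vacuous.
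\end{theorem}

\begin{theorem}\label{thm:sc}
If $\fs=\fc$ and $\fc$ is regular, there is a pseudocompact MAD family.
\end{theorem}

\begin{cor}\label{cor:main}
There is a pseudocompact MAD family if $\fc\leq\aleph_{\omega+1}$. There is also one if no inner model has a measurable cardinal.
\end{cor}

Thus a negative answer to Problem \ref{prob:main} cannot be obtained by forcing from the consistency of ZFC alone. We do not settle the problem itself.

The proof of Theorem \ref{thm:main} has two steps. We first build a MAD family in which every nontrivial sequence of finite sets has $\fc$ many selectors with the same domain. We then glue its members in pairs.

The first step adapts Shelah's construction of completely separable MAD families \cite{Sh}, as developed in \cite{RS,MRS}. The tree of splitting sets, the search for an unused node and the guessing of countable sets come from that method. The use of an unbounded family to split sets that meet infinitely many pieces of a partition goes back to Balcar, Do\v ck\'alkov\'a and Simon \cite{BDS}. The difference here is that the new set found at each stage must have many points in each term of a given sequence. As for the second step, gluing members of a MAD family is an idea of Mr\'owka \cite{Mr}. The extension lemma of \cite{RY} also joins a set with a large trace to a set that escapes a neighborhood.

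\section{A criterion for pseudocompactness}

A \emph{fin-sequence} is a sequence $C=(C_n:n\in\omega)$ of pairwise disjoint nonempty finite subsets of $\omega$. We start from the following result.

\begin{prop}[{\cite[Proposition 2.1]{RT}}]\label{prop:RT}
For an infinite AD family $\A$, the space $\CL(\Psi(\A))$ is pseudocompact if and only if every fin-sequence has an accumulation point in it.
\end{prop}

When $C$ is understood, we write
\[\tr(X)=\{n:X\cap C_n\neq\emptyset\},\qquad X\res I=X\cap\bigcup_{n\in I}C_n,\]
and call $\tr(X)$ the \emph{trace} of $X$. A \emph{selector} is an infinite set $g\subseteq\bigcup_nC_n$ with at most one point in each $C_n$. It is a selector \emph{on} $I$ if $\tr(g)=I$.

\begin{definition}
An AD family $\A$ settles $C$ if there is a free ultrafilter $p$ on $\omega$ such that every selector with trace in $p$ has infinite intersection with some $A\in\A$ whose trace is in $p$.
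\end{definition}

If $\A$ settles $C$ and every member of $\A$ is contained in a member of an AD family $\A'$, then $\A'$ settles $C$. The next lemma is a form of the accumulation criterion of \cite{GHRTT}.

\begin{lem}\label{lem:settle}
A MAD family that settles every fin-sequence is pseudocompact.
\end{lem}

\begin{proof}
Let $p$ witness that $\A$ settles $C$, and put $\A_p=\{A\in\A:\tr(A)\in p\}$. This is a nonempty closed subset of $\Psi(\A)$. Let $\langle U_0,\dots,U_k\rangle$ be a neighborhood of $\A_p$, and let $U=\bigcup_iU_i$.

Each $U_i$ almost contains a member of $\A_p$, so $\tr(U_i\cap\omega)\in p$. If $\{n:C_n\not\subseteq U\}$ were in $p$, some selector with trace in $p$ would be disjoint from $U$. It would meet some $A\in\A_p$ in an infinite set, although $A\subseteq^*U$. Hence $\{n:C_n\in\langle U_0,\dots,U_k\rangle\}\in p$. So $\A_p$ is an accumulation point of $C$, and Proposition \ref{prop:RT} applies.
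\end{proof}

\begin{lem}\label{lem:bounded}
Let $\A$ be MAD. If $\liminf_n|C_n\setminus\bigcup F|<\infty$ for some finite $F\subseteq\A$, then $\A$ settles $C$.
\end{lem}

\begin{proof}
Suppose that $|C_n\setminus\bigcup F|=m$ for infinitely many $n$. If $m>0$, take a selector on these $n$ that avoids $\bigcup F$. Adding to $F$ a member of $\A$ that meets this selector in an infinite set lowers $m$. So we may assume that $I=\{n:C_n\subseteq\bigcup F\}$ is infinite. Let $p$ be a free ultrafilter containing $I$. If $g$ is a selector with trace in $p$, then $\tr(g\cap A)\in p$ for some $A\in F$.
\end{proof}

We can now describe the gluing step.

\begin{prop}\label{prop:glue}
Let $\B$ be a MAD family such that:
\begin{enumerate}[label=(\roman*)]
\item every subset of $\omega$ outside $\I(\B)$ contains $\fc$ many members of $\B$;
\item for every fin-sequence $C$, either $\B$ settles $C$ or some free ultrafilter $p_C$ contains the traces of $\fc$ many members of $\B$.
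\end{enumerate}
Then there is a completely separable pseudocompact MAD family of size $\fc$.
\end{prop}

\begin{proof}
Consider all sets $Y\notin\I(\B)$. Consider also all pairs $(C,g)$ such that $\B$ does not settle $C$, and $g\notin\I(\B)$ is a selector of $C$ with trace in $p_C$. There are at most $\fc$ of these objects, and we treat them by a recursion of length at most $\fc$.

For a set $Y$, reserve a member of $\B$ contained in $Y$. For a pair $(C,g)$, choose distinct $B,B'\in\B$ with $B\subseteq g$ and $\tr(B')\in p_C$. By (i) and (ii), we can always choose members that have not been used before.

Let $\A$ be obtained from $\B$ by replacing each chosen pair $B,B'$ with $B\cup B'$. Then $\A$ is a MAD family of size $\fc$ with $\I(\A)=\I(\B)$. The reserved sets show that it is completely separable.

If $\B$ settles $C$, so does $\A$. Otherwise, let $g$ be a selector with trace in $p_C$. If $g\in\I(\A)$, then $\tr(g\cap A)\in p_C$ for some $A\in\A$. If $g\notin\I(\A)$, the set $B\cup B'$ formed for $(C,g)$ has its trace in $p_C$ and meets $g$ in an infinite set. So $\A$ settles $C$, and we conclude by Lemma \ref{lem:settle}.
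\end{proof}

\section{Large subsets of sequences}\label{sec:large}

Throughout this section we fix a fin-sequence $C$ and an AD family $\B$, which may be finite or empty.

\begin{definition}
Let $X\subseteq\bigcup_nC_n$ be infinite. It is wide if $|X\cap C_n|\to\infty$ along $\tr(X)$. It is rich if $|(X\cap C_n)\setminus\bigcup F|\to\infty$ along $\tr(X)$ for every finite $F\subseteq\B$.

A subset of $\omega$ is large if it contains a rich set, and small otherwise.
\end{definition}

Finite sets, selectors and members of $\B$ are small. If $X$ is rich and $I\subseteq\tr(X)$ is infinite, then $X\res I$ is rich.

A \emph{comb} is a sequence $(g_i:i\in\omega)$ of pairwise disjoint selectors with decreasing traces, such that each member of $\B$ has infinite intersection with at most one $g_i$.

We build combs by the following recursion. Suppose that each $g_l$ with $l<i$ is either contained in a member of $\B$ or almost disjoint from all members. Let $N_i$ be the union of these selectors and of the members containing them. If $X$ is rich, then $X\setminus N_i$ meets $C_n$ for almost all $n\in\tr(X)$. Take a selector disjoint from $N_i$, with trace contained in $\tr(g_{i-1})$ if $i>0$. Shrink it to a selector $g_i$ that is either contained in a member of $\B$ or almost disjoint from all members. Any sequence obtained in this way is a comb.

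\begin{lem}\label{lem:comb}
Let $(g_i)$ be a comb. Choose $n_0<n_1<\cdots$ with $n_j\in\tr(g_j)$, and for $i<j$ let $x(i,j)$ be the point of $g_i\cap C_{n_j}$.
\begin{enumerate}[label=(\roman*)]
\item For every infinite $H\subseteq\omega$, the set $Y(H)=\{x(i,j):i<j,\ i,j\in H\}$ is rich.
\item A set that almost contains infinitely many $g_i$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F\subseteq\B$ be finite and let $m\in\omega$. All but finitely many $g_i$ are almost disjoint from $\bigcup F$. Choose $m$ of them, with $i\in H$ for (i) and with $g_i$ almost contained in the given set for (ii). For almost all $j$, they give $m$ distinct points $x(i,j)\in C_{n_j}\setminus\bigcup F$. In (i) these points lie in $Y(H)$ when $j\in H$. In (ii) they lie in the given set for almost all $j$.
\end{proof}

\begin{lem}\label{lem:large}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $X_0\supseteq X_1\supseteq\cdots$ are rich, there is a rich $Y\subseteq X_0$ with $Y\subseteq^*X_k$ for all $k$.
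\item The union of two small sets is small.
\item If $X$ is rich and $X\cap E$ is small, then $X\setminus E$ is rich.
\item If $X$ is rich and $\mathcal E$ is a family of fewer than $\min\{\fb,\fs\}$ small sets, then $X$ has a wide subset that is almost disjoint from every member of $\mathcal E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $I$ be an infinite set almost contained in every $\tr(X_k)$. We build a comb with traces inside $I$. At step $i$, pick for each $k\geq i$ a point of $X_k\setminus N_i$. Pick these points from distinct sets $C_n$, with $n\in\tr(g_{i-1})$ (with $n\in I$ if $i=0$). The resulting $g_i$ is contained in $X_i$ and almost contained in every $X_k$. So $Y=Y(\omega)$ works, by Lemma \ref{lem:comb}.

Taking all $X_k$ equal, we see that every rich set contains a comb.

(ii) Suppose that $E\cup E'$ is large, and take a comb inside it. By Ramsey's theorem there is an infinite $H$ with $Y(H)\subseteq E$ or $Y(H)\subseteq E'$.

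(iii) Let $F\subseteq\B$ be finite. Suppose that $|(X\cap C_n)\setminus(E\cup\bigcup F)|$ is bounded on an infinite $I\subseteq\tr(X)$. Then $(X\setminus E)\res I$ is small, so the rich set $X\res I$ is a union of two small sets. This contradicts (ii).

(iv) Take a comb inside $X$. For each $E\in\mathcal E$, color the pair $i<j$ according to whether $x(i,j)\in E$. Given fewer than $\min\{\fb,\fs\}$ colorings of $[\omega]^2$ with two colors, there is an infinite $H$ such that for each coloring some $H\setminus m$ is homogeneous \cite[Theorem 3.5]{Blass}. Each $Y(H\setminus m)$ is rich, so it is not contained in a small set. Hence every $E\in\mathcal E$ is disjoint from some $Y(H\setminus m)$.

Write $H=\{k_0<k_1<\cdots\}$. The set $\{x(k_i,k_{2j}):j\leq i<2j\}$ is wide and almost contained in every $Y(H\setminus m)$.
\end{proof}

\section{A guessing principle}

When $\fb<\fs$ we shall use the following variant of the guessing hypotheses in \cite{Sh}.

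\begin{definition}
For a cardinal $\kappa\geq\fb$, the principle $P(\kappa)$ says that there is a sequence $(\U_\gamma:\gamma<\kappa)$ with these properties:
\begin{itemize}
\item each $\U_\gamma$ is a finite family of countably infinite subsets of $\gamma$;
\item for every $W\subseteq\kappa$ of order type $\fb$, there is a set $u$ such that $u\cap W$ is infinite and $u\in\U_\gamma$ for at least $\fb$ many $\gamma<\sup W$.
\end{itemize}
\end{definition}

Recall that a $\square_\mu$-sequence assigns to each limit $\eta<\mu^+$ a club $D_\eta\subseteq\eta$ of order type at most $\mu$, so that $D_\eta=D_\delta\cap\eta$ whenever $\eta$ is a limit point of $D_\delta$.

\begin{lem}\label{lem:guess}
Assume (b) of Theorem \ref{thm:main}. Then $\cof([\fs]^\omega)\leq\fs$, and $P(\kappa)$ holds for every cardinal $\kappa$ with $\fb\leq\kappa\leq\fs$.
\end{lem}

\begin{proof}
If $\cf\nu>\omega$, every countable subset of $\nu$ is bounded. So an induction on the infinite cardinals $\nu\leq\fs$ shows that $\cof([\nu]^\omega)\leq\nu^+$ always, and that $\cof([\nu]^\omega)\leq\nu$ when $\cf\nu>\omega$. This gives the first assertion.

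We prove $P(\kappa)$ by induction on $\kappa$. To \emph{list} $u$ at $\gamma$ means to put it in $\U_\gamma$. Below, $W\subseteq\kappa$ has order type $\fb$ and $\delta=\sup W$.

\textbf{Case 1:} $\kappa=\fb$. Take a cofinal subset of $[\fb]^\omega$ of size at most $\fb$. List each of its members at $\fb$ many ordinals above its supremum, using each ordinal at most once. One of these sets contains the first $\omega$ elements of $W$, and $\delta=\fb$.

\textbf{Case 2:} $\kappa=\mu^+$ with $\mu\geq\fb$. Divide $\kappa$ into the intervals $J_\alpha=[\mu\cdot\alpha,\mu\cdot(\alpha+1))$, and put on each of them a translate of a sequence witnessing $P(\mu)$. This takes care of $W$ whenever a final segment of $W$ lies in one $J_\alpha$. In the remaining case $\delta=\mu\cdot\alpha$ for a limit ordinal $\alpha$.

For each $\alpha<\kappa$ we choose a family $\mathcal V_\alpha\subseteq[\mu\cdot\alpha]^\omega$ of size at most $\mu$. We list each of its members at $\mu$ many points of $J_\alpha$, adding at most one set at each point. It suffices to arrange that, in the remaining case, some member of some $\mathcal V_{\alpha'}$ with $\mu\cdot\alpha'<\delta$ has infinite intersection with $W$.

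If $\cf\mu>\omega$, take $\mathcal V_\alpha$ cofinal in $[\mu\cdot\alpha]^\omega$. This works because the first $\omega$ elements of $W$ are bounded in $\delta$.

If $\cf\mu=\omega$, fix a $\square_\mu$-sequence $(D_\eta)$ and cardinals $\mu_n<\mu$ with supremum $\mu$. Write each $\zeta<\kappa$ as $\bigcup_ne(\zeta,n)$ with $|e(\zeta,n)|\leq\mu_n$. When $\otp(D_\eta)<\mu$, put
\[d(\eta,n)=\bigcup_{\zeta\in D_\eta}e(\zeta,n).\]
This set has size less than $\mu$, so $[d(\eta,n)]^\omega$ has a cofinal subset of size less than $\mu$. Let $\mathcal V_\alpha$ be the union of these cofinal subsets over all $n$ and all such $\eta\leq\mu\cdot\alpha$.

Since $\cf\delta=\fb>\omega$, we have $\otp(D_\delta)<\mu$. Also $\delta=\bigcup_nd(\delta,n)$, so for some $n$ there is a countably infinite $w\subseteq W\cap d(\delta,n)$. By coherence, $w\subseteq d(\eta,n)$ for a sufficiently large limit point $\eta<\delta$ of $D_\delta$. So $w$ is contained in a member of $\mathcal V_{\alpha'}$, for any $\alpha'$ with $\eta\leq\mu\cdot\alpha'<\delta$.

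\textbf{Case 3:} $\kappa>\fb$ is a limit cardinal. On $[0,\fb)$ use a sequence witnessing $P(\fb)$. For each cardinal $\mu$ with $\fb\leq\mu<\kappa$, put on $[\mu,\mu^+)$ a translate of a sequence witnessing $P(\mu^+)$. On this interval also list, $\mu^+$ times each, the members of a cofinal subset of $[\mu]^\omega$ of size at most $\mu^+$, adding at most one set at each point.

If a final segment of $W$ lies in one of these intervals, we are done. Otherwise $\delta$ is a limit cardinal greater than $\fb$. The first $\omega$ elements of $W$ then lie below a cardinal $\mu$ with $\fb\leq\mu<\mu^+<\delta$, so they are contained in a set listed $\mu^+$ times in $[\mu,\mu^+)$.
\end{proof}

\section{The first example}

By Lemma \ref{lem:guess}, the hypothesis of Theorem \ref{thm:main} puts us in one of three situations:
\begin{enumerate}[label=(\Roman*)]
\item $\fs=\fb$;
\item $\fs<\fb$ and $\cof([\fs]^\omega)\leq\fs$;
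\item $\fb<\fs$ and $P(\fs)$ holds.
\end{enumerate}
The rest of the section uses only this. Our goal is the following family.

\begin{prop}\label{prop:B}
In each of (I), (II) and (III) there is an AD family $\B$ such that every fin-sequence $C$ satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
\item $\liminf_n|C_n\setminus\bigcup F|<\infty$ for some finite $F\subseteq\B$.
\item For some infinite $I$, the family $\B$ contains $\fc$ many selectors of $C$ on $I$.
\end{enumerate}
\end{prop}

We begin by labelling a tree. A \emph{node} is an element of $2^{<\fs}$. Suppose that each node $\tau$ has a label $L(\tau)\subseteq\omega$. For $\sigma\in2^{\leq\fs}$ and $\beta<|\sigma|$, the \emph{side set} of $\sigma$ at level $\beta$ is
\[E(\sigma,\beta)=\begin{cases}L(\sigma\res\beta)&\text{if }\sigma(\beta)=0,\\ \omega\setminus L(\sigma\res\beta)&\text{if }\sigma(\beta)=1.\end{cases}\]
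A set \emph{converges to} $\sigma$ if it is almost disjoint from all side sets of $\sigma$.

Put $\lambda_\gamma=(\omega\cdot2)\cdot\gamma$, and divide $\fs$ into the countable intervals $\Lambda_\gamma=[\lambda_\gamma,\lambda_{\gamma+1})$ for $\gamma<\fs$. For each $u\in[\fs]^\omega$, fix an enumeration $(\beta^u_j:j\in\omega)$ of $\bigcup_{\alpha\in u}\Lambda_\alpha$. If $u\subseteq\gamma$ and $|\sigma|\geq\lambda_\gamma$, let
\[K_j(\sigma,u)=E(\sigma,\beta^u_j)\setminus\bigcup_{i<j}E(\sigma,\beta^u_i).\]
These sets are pairwise disjoint. They depend only on $\sigma\res\lambda_\gamma$ and the labels of its proper initial segments.

We fix the following data.

\begin{itemize}
\item A splitting family $\{S_\gamma:\gamma<\fs\}$. In (I) and (III) we require that for every fin-sequence, some $S_\gamma$ contains infinitely many of its terms and is disjoint from infinitely many. Kamburelis and W\k eglorz \cite{KW} showed that a family of size $\max\{\fb,\fs\}$ does this for all partitions of $\omega$ into finite sets. The terms of any fin-sequence can be enlarged to such a partition.
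\item In (II), a cofinal $\mathcal C\subseteq[\fs]^\omega$ of size at most $\fs$, and a list $((u_\gamma,R_\gamma):\gamma<\fs)$ in which each element of $\mathcal C\times\{S_\alpha:\alpha<\fs\}$ appears cofinally often.
\item In (III), a sequence $(\U_\gamma:\gamma<\fs)$ witnessing $P(\fs)$, an enumeration of each $\U_\gamma$, and an unbounded family $\{h_\xi:\xi<\fb\}$ of increasing functions.
\end{itemize}

An \emph{assignment} is a partial function $a$ with values in $\mathcal P(\omega)$, defined on nodes whose lengths have the form $\lambda_\gamma+i$ with $i\leq\omega$. It determines all labels by recursion on $|\tau|$, as follows.

\begin{enumerate}[label=(L\arabic*)]
\item If $\tau\in\dom a$, then $L(\tau)=a(\tau)$.
\item If $|\tau|=\lambda_\gamma+\omega+1$, then $L(\tau)=S_\gamma$.
\item In (II), if $|\tau|=\lambda_\gamma+\omega+2$ and $u_\gamma\subseteq\gamma$, then
\[L(\tau)=\bigcup_{j\in R_\gamma}K_j(\tau,u_\gamma).\]
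\item In (III), suppose that $|\tau|=\lambda_\gamma+\omega+2+m$, that $u$ is the $m$-th member of $\U_\gamma$, and that $\xi=\otp\{\gamma'<\gamma:u\in\U_{\gamma'}\}$ is less than $\fb$. Then
\[L(\tau)=\bigcup_{j\in\omega}\big(K_j(\tau,u)\cap[0,h_\xi(j))\big).\]
\item All other labels are empty.
\end{enumerate}

Note that $L(\tau)$ depends only on the restriction of $a$ to the initial segments of $\tau$, including $\tau$ itself.

\begin{definition}
An assignment $a$ is adequate for an AD family $\B$ if for each $B\in\B$ there is $\sigma_B\in\dom a$ such that $B$ converges to $\sigma_B$ and $a(\sigma_B)=B$.
\end{definition}

For the next four lemmas, fix an AD family $\B$, an assignment adequate for it and a fin-sequence $C$. We use the terminology of Section \ref{sec:large}. A set $X$ \emph{tends to} $\sigma\in2^{\leq\fs}$ if $X\cap E(\sigma,\beta)$ is small for all $\beta<|\sigma|$. In that case no label $L(\sigma\res\beta)$ with $\beta<|\sigma|$ divides $X$ into two large sets.

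\begin{lem}\label{lem:position}
Suppose that a rich set tends to a node $\sigma$, and let $B\in\B$. If $\sigma\subseteq\sigma_B$, then $B$ converges to $\sigma$. Otherwise there is $\beta(B)<|\sigma|$ such that $B\subseteq^*E(\sigma,\beta(B))$ and $B\cap E(\sigma,\beta)$ is finite for all $\beta<\beta(B)$.
\end{lem}

\begin{proof}
The first assertion is clear. If $\sigma$ and $\sigma_B$ are incomparable, let $\beta(B)$ be the first level at which they differ. If $\sigma_B\subsetneq\sigma$, let $\beta(B)=|\sigma_B|$. The side set of $\sigma$ at this level is $B$ or its complement. It cannot be the complement, because a rich set remains rich when $B$ is removed.
\end{proof}

\begin{lem}\label{lem:branch}
No rich set tends to an element of $2^\fs$.
\end{lem}

\begin{proof}
Suppose that a rich set $X$ tends to $\sigma\in2^\fs$.

In (I) and (III), some $S_\gamma$ contains $X\cap C_n$ for infinitely many $n\in\tr(X)$ and is disjoint from it for infinitely many others. So $S_\gamma$ divides $X$ into two large sets, which contradicts (L2).

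Assume (II). Every infinite set is split by some $S_\gamma$, so it has an infinite subset contained in a side set of $\sigma$. We can therefore build a comb $(g_i)$ inside $X$ and levels $\beta_i$ with $g_i\subseteq E(\sigma,\beta_i)$. Choose $u\in\mathcal C$ such that every $\beta_i$ lies in $\bigcup_{\alpha\in u}\Lambda_\alpha$, and write $K_j=K_j(\sigma,u)$. Each $g_i$ is covered by finitely many $K_j$.

Choose an infinite $I$ that is almost contained in every $\tr(g_i)$ and is not split by any of the countably many sets $\tr(g_i\cap K_j)$. Then $(g_i\res I:i\in\omega)$ is a comb, and for each $i$ there is $j(i)$ with $g_i\res I\subseteq^*K_{j(i)}$. Each $X\cap K_j$ is small, so the map $i\mapsto j(i)$ is finite-to-one by Lemma \ref{lem:comb}(ii).

Let $R\in\{S_\alpha:\alpha<\fs\}$ split the range of this map, and put $U=\bigcup_{j\in R}K_j$. Both $X\cap U$ and $X\setminus U$ almost contain infinitely many $g_i\res I$, so both are large. But $(u,R)=(u_\gamma,R_\gamma)$ for some $\gamma$ with $u\subseteq\gamma$. By (L3), $U$ is the label of an initial segment of $\sigma$, a contradiction.
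\end{proof}

\begin{lem}\label{lem:converge}
If a rich set $X$ tends to a node $\sigma$, then some wide subset of $X$ converges to $\sigma$.
\end{lem}

\begin{proof}
Write $E_\beta=E(\sigma,\beta)$. In (I) and (II) we have $|\sigma|<\fs=\min\{\fb,\fs\}$, so Lemma \ref{lem:large}(iv) applies to the sets $X\cap E_\beta$.

Assume (III). There are fewer than $\fs$ sets of the form
\[\tr\Big((X\cap E_\beta)\setminus\bigcup_{\alpha\in G}E_\alpha\Big),\qquad\beta<|\sigma|,\quad G\subseteq\beta\text{ finite}.\]
Choose an infinite $I\subseteq\tr(X)$ that none of them splits, and replace $X$ with $X\res I$. Call a level $\beta<|\sigma|$ \emph{new} if $X\cap E_\beta$ is not almost covered by finitely many $E_\alpha$ with $\alpha<\beta$. By the choice of $I$,
\begin{equation}\label{eq:new}
\begin{gathered}
\text{if $\beta$ is new and $G\subseteq\beta$ is finite, then}\\
(X\cap E_\beta)\setminus\textstyle\bigcup_{\alpha\in G}E_\alpha\text{ meets $C_n$ for almost all $n\in I$.}
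\end{gathered}
\end{equation}
By induction on $\beta$, every $X\cap E_\beta$ is almost covered by finitely many side sets at new levels. So if there are fewer than $\fb$ new levels, Lemma \ref{lem:large}(iv) finishes the proof. We show that this is always the case.

\medskip
\textbf{Claim.} If $Z\subseteq X$ almost contains $X\cap E_\beta$ for infinitely many new $\beta$, then $Z$ is large.

\emph{Proof of the claim.} Let $F\subseteq\B$ be finite and let $m\in\omega$. Let $G$ be the finite set of those levels $\beta(B)$, for $B\in F$, that are defined in Lemma \ref{lem:position}. Choose new levels $\beta_0<\dots<\beta_{m-1}$ outside $G$ with $X\cap E_{\beta_i}\subseteq^*Z$, and put
\[Y_i=(X\cap E_{\beta_i})\setminus\Big(\bigcup_{l<i}E_{\beta_l}\cup\bigcup_{\alpha\in G\cap\beta_i}E_\alpha\Big).\]
These sets are pairwise disjoint and almost contained in $Z$.

Each $Y_i$ is almost disjoint from each $B\in F$. Indeed, if $\beta(B)<\beta_i$, then $B$ is almost contained in a set that was removed. If $\beta(B)$ is larger or undefined, then $B\cap E_{\beta_i}$ is finite. By \eqref{eq:new}, it follows that $|(Z\cap C_n)\setminus\bigcup F|\geq m$ for almost all $n\in I$. So $Z$ is rich, and the claim is proved.

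\medskip
Suppose that there are at least $\fb$ new levels. Let $W$ consist of the first $\fb$ ordinals $\gamma$ such that $\Lambda_\gamma$ contains a new level, and let $\delta=\sup W$. Then $\lambda_\delta\leq|\sigma|$. By $P(\fs)$, there is $u$ such that $u\cap W$ is infinite and $u\in\U_\gamma$ for at least $\fb$ many $\gamma<\delta$. Put
\[K_j=K_j(\sigma,u),\qquad K=\bigcup_jK_j,\qquad T_\xi=\bigcup_j\big(K_j\cap[0,h_\xi(j))\big).\]
By (L4), every $T_\xi$ with $\xi<\fb$ is the label of a proper initial segment of $\sigma$.

If $\beta\in\bigcup_{\alpha\in u}\Lambda_\alpha$, then $E_\beta$ is covered by finitely many $K_j$, so $E_\beta\subseteq^*K\setminus T_\xi$. Infinitely many of these $\beta$ are new. By the claim, $(X\cap K)\setminus T_\xi$ is large for every $\xi<\fb$. We reach a contradiction by finding $\xi$ such that $X\cap T_\xi$ is large as well.

Take a rich $Y\subseteq X\cap K$. By Lemma \ref{lem:large}(iii), the sets $Y\setminus\bigcup_{i<j}K_i$ are rich. By Lemma \ref{lem:large}(i), there is a rich $Z\subseteq Y$ that meets each $K_j$ in a finite set. Choose $n_0<n_1<\cdots$ in $\tr(Z)$ such that $Z\cap C_{n_j}\subseteq\bigcup_{i\geq j}K_i$.

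Since $\{h_\xi:\xi<\fb\}$ is unbounded, there is $\xi$ such that $h_\xi(j)>\max C_{n_j}$ for infinitely many $j$. As $h_\xi$ is increasing, $Z\cap C_{n_j}\subseteq T_\xi$ for all these $j$. Hence $X\cap T_\xi$ is large.
\end{proof}

\begin{lem}\label{lem:fresh}
Suppose that $\bigcup_nC_n$ is rich. Suppose also that
\[\dom a=\{\rho\cat t:\rho\in Q,\ t\in2^{\leq\omega}\}\]
for a set $Q$ of fewer than $\fc$ nodes. Then there are a node $\sigma$ and a wide set $D$ such that:
\begin{enumerate}[label=(\roman*)]
\item $|\sigma|=\lambda_\gamma$ for some $\gamma$, and no member of $\dom a$ extends or equals $\sigma$;
\item $D$ converges to $\sigma$ and is almost disjoint from every member of $\B$.
\end{enumerate}
\end{lem}

\begin{proof}
Let a rich set $X$ tend to a node $\tau$. Then $X$ tends to some node $\tau'\supseteq\tau$ whose label divides $X$ into two large sets. Indeed, otherwise $X$ would tend to an immediate successor of every extension of $\tau$ to which it tends. We could then extend $\tau$ to an element of $2^\fs$ to which $X$ tends, against Lemma \ref{lem:branch}. So $X$ has two rich subsets that tend to $\tau'\cat0$ and $\tau'\cat1$, respectively.

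Starting from $\bigcup_nC_n$ and the empty node, we obtain rich sets $X_t$ and nodes $\tau_t$, for $t\in2^{<\omega}$, such that:
\begin{itemize}
\item $X_t$ tends to $\tau_t$, and $X_{t\cat i}\subseteq X_t$;
\item $\tau_{t\cat0}$ and $\tau_{t\cat1}$ are incomparable extensions of $\tau_t$.
\end{itemize}
For $x\in2^\omega$, put $\tau_x=\bigcup_k\tau_{x\res k}$. By Lemma \ref{lem:large}(i), some rich set tends to $\tau_x$. In particular $|\tau_x|<\fs$.

The nodes $\tau_x$ are pairwise incomparable. There are fewer than $\fc$ nodes $\rho\cat t$ with $\rho\in Q$ and $t$ finite, so some $\tau_x$ is not an initial segment of any of them. Then $\tau_x$ is not a proper initial segment of any member of $\dom a$.

Let $\gamma$ be least with $\lambda_\gamma>|\tau_x|$. We extend $\tau_x$ to a node $\sigma$ of length $\lambda_\gamma$ to which some rich set tends. At successor steps we use Lemma \ref{lem:large}(ii) and pass to a rich subset. At the limit steps, of which there are at most two, we use Lemma \ref{lem:large}(i). Since $\sigma$ properly extends $\tau_x$, clause (i) holds.

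Lemma \ref{lem:converge} gives a wide set $D$ that converges to $\sigma$. By (i) and Lemma \ref{lem:position}, every $B\in\B$ is almost contained in a side set of $\sigma$. So $B\cap D$ is finite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
Enumerate the fin-sequences as $(C^\delta:\delta<\fc)$. We build increasing sequences of AD families $\B_\delta$, sets of nodes $Q_\delta$ and assignments $a_\delta$. We require that $a_\delta$ be adequate for $\B_\delta$, that $|Q_\delta|\leq|\delta|$, and that
\[\dom a_\delta=\{\rho\cat t:\rho\in Q_\delta,\ t\in2^{\leq\omega}\}.\]
All three start empty, and we take unions at limit stages.

At stage $\delta$, let $C=C^\delta$. If $C$ satisfies alternative (i) of the proposition with respect to $\B_\delta$, do nothing. Otherwise $\bigcup_nC_n$ is rich, and Lemma \ref{lem:fresh} gives $\sigma$ and $D$. Since $D$ is wide, we can choose $n_0<n_1<\cdots$ and distinct points $d_t\in D\cap C_{n_j}$ for $t\in2^j$. For $y\in2^\omega$, put
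\[B_y=\{d_{y\res j}:j\in\omega\}.\]
These are $\fc$ many selectors on $\{n_j:j\in\omega\}$. They are almost disjoint from one another and from the members of $\B_\delta$.

Add them to $\B_\delta$, add $\sigma$ to $Q_\delta$, and extend $a_\delta$ by
\[a_{\delta+1}(\sigma\cat t)=\{d_r:t\cat1\subseteq r\}\quad(t\in2^{<\omega}),\qquad a_{\delta+1}(\sigma\cat y)=B_y\quad(y\in2^\omega).\]
Only the labels of $\sigma$ and its extensions can change. So $D$ still converges to $\sigma$, and $B_y$ converges to $\sigma\cat y$.

By Lemma \ref{lem:fresh}(i), no node added to the domain is an initial segment of a node that was already there. Hence the labels along any $\sigma_B$ never change after $B$ is added. Adequacy is therefore preserved at both successor and limit stages. The family $\B=\bigcup_{\delta<\fc}\B_\delta$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\B$ be given by Proposition \ref{prop:B}. Every infinite $X\subseteq\omega$ is the union of a fin-sequence with $|C_n|\to\infty$. Either alternative of the proposition gives a member of $\B$ that meets $X$ in an infinite set. The construction adds $\fc$ many sets at least once, so $\B$ is infinite. Thus $\B$ is MAD.

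Let $X\notin\I(\B)$. By maximality, there are distinct $B_0,B_1,\ldots\in\B$ that meet $X$ in infinite sets. Choose a fin-sequence inside $X$ with $|C_n\cap B_k|\geq n$ for all $k\leq n$. Given a finite $F\subseteq\B$, some $B_k$ is almost disjoint from $\bigcup F$, so $|C_n\setminus\bigcup F|\to\infty$. Alternative (i) of Proposition \ref{prop:B} fails for this sequence, so $X$ contains $\fc$ many members of $\B$.

This is condition (i) of Proposition \ref{prop:glue}. Its condition (ii) follows from Proposition \ref{prop:B} and Lemma \ref{lem:bounded}.
\end{proof}

\section{An example under \texorpdfstring{$\fs=\fc$}{s=c}}

The second construction needs no tree and no guessing. It adds selectors one at a time, and the main point is to ensure that the supply does not run out.

\begin{lem}\label{lem:filter}
Let $\A$ be an AD family and let $C$ be a fin-sequence. Let $\mathcal F$ be a filter containing the cofinite sets, and let $I\in\mathcal F$. Suppose that:
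\begin{enumerate}[label=(\roman*)]
\item the trace of each member of $\A$ either belongs to $\mathcal F$ or has finite intersection with $I$;
\item each selector with trace in $\mathcal F$ meets some member of $\A$ in an infinite set.
\end{enumerate}
Then $\A$ settles $C$.
\end{lem}

\begin{proof}
Let $\mathcal J$ consist of the finite sets and of the traces of the selectors that are almost disjoint from all members of $\A$. This is an ideal, and by (ii) it is disjoint from $\mathcal F$. Take an ultrafilter $p\supseteq\mathcal F$ disjoint from $\mathcal J$. If $g$ is a selector with trace in $p$, then $g\res I$ meets some $A\in\A$ in an infinite set. By (i), $\tr(A)\in\mathcal F\subseteq p$.
\end{proof}

If $|\A|<\fs$, there is an infinite $I$ that is split by no trace of a member of $\A$. Then (i) holds for the filter of sets that almost contain $I$. In particular, every MAD family of size less than $\fs$ is pseudocompact, as shown in \cite{CR1}.

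\begin{lem}\label{lem:dichotomy}
Assume $\fs=\fc$. Let $\B$ be an AD family of size less than $\fc$, and let $C$ be a fin-sequence. Then there is an AD family $\B'\supseteq\B$ of size less than $\fc$ that satisfies one of the following.
\begin{enumerate}[label=(\Alph*)]
\item $\B'$ settles $C$.
\item There is an infinite $J\subseteq\omega$ such that, for every AD family $\B''\supseteq\B'$ of size less than $\fc$, some selector on $J$ is almost disjoint from all members of $\B''$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose not. Choose an infinite $I$ that is split by no trace of a member of $\B$, and partition it into infinite sets $I_m$ for $m\in\omega$.

Let $\HH$ be a family of fewer than $\fc$ selectors on $I$ such that $\B\cup\HH$ is AD. Since (A) fails for $\B\cup\HH$, Lemma \ref{lem:filter} gives another selector on $I$ that is almost disjoint from all its members. So we can add to $\HH$ any number less than $\fc$ of further selectors on $I$, keeping $\B\cup\HH$ almost disjoint.

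We define such families $\emptyset=\HH_0\subseteq\HH_1\subseteq\cdots$, together with families $\G_m$. Given $\HH_m$, use the failure of (B) for $\B\cup\HH_m$ and $I_m$. It gives a family $\G_m$ of size less than $\fc$, disjoint from $\B\cup\HH_m$, such that $\B\cup\HH_m\cup\G_m$ is AD and every selector on $I_m$ meets one of its members in an infinite set. By intersecting and discarding finite sets, we may assume that the members of $\G_m$ are subsets of $\bigcup_{n\in I_m}C_n$. Now choose $\HH_{m+1}$ with $|\HH_{m+1}\setminus\HH_m|\geq|\G_m|$.

For $h\in\HH_{m+1}\setminus\HH_m$, put $h'=h\res\bigcup_{k>m}I_k$. The members of $\B$, the sets $h'$ and the members of all $\G_m$ are pairwise almost disjoint. Indeed, $h'$ is almost disjoint from the members of $\G_k$ when $h\in\HH_k$, and disjoint from them otherwise. Moreover, every selector on $I_m$ meets one of these sets in an infinite set, because $h'\res I_m=h\res I_m$ for $h\in\HH_m$.

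For each $m$, glue the members of $\G_m$ to distinct sets $h'$ with $h\in\HH_{m+1}\setminus\HH_m$. Call the resulting family $\B'$. It contains $\B$, and it has size less than $\fc$ because $\cf\fc>\omega$. Let $\mathcal F$ be the filter generated by the cofinite sets and the sets $\bigcup_{k\geq m}I_k$. Then $\B'$, $\mathcal F$ and $I$ satisfy the hypotheses of Lemma \ref{lem:filter}. So $\B'$ settles $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
If $\fa<\fc=\fs$, a MAD family of size $\fa$ is pseudocompact. So assume $\fa=\fc$. Enumerate the fin-sequences as $(C^\delta:\delta<\fc)$, and list the subsets of $\omega$ as $(Y_\delta:\delta<\fc)$, each appearing $\fc$ times. Start with a countably infinite AD family, and take unions at limits. At stage $\delta$, extend the current family in three steps.
\begin{enumerate}[label=(\arabic*)]
\item Apply Lemma \ref{lem:dichotomy} to $C^\delta$. If (B) holds, call $\delta$ active and fix a witness $J_\delta$.
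\item For each active $\varepsilon\leq\delta$ in turn, add a selector of $C^\varepsilon$ on $J_\varepsilon$ that is almost disjoint from all sets chosen so far. This is possible by (B).
\item If $Y_\delta$ is not in the ideal generated by the current family, add an infinite subset of $Y_\delta$ that is almost disjoint from all its members. This is possible because the family has size less than $\fa$.
\end{enumerate}
Since $\fc$ is regular, the family has size less than $\fc$ at every stage. Let $\B$ be the final family. By (3), it is MAD and satisfies condition (i) of Proposition \ref{prop:glue}. By (1) and (2), it satisfies condition (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $\fc\leq\aleph_{\omega+1}$. Since $\cf\fs>\omega$, either $\fs<\aleph_\omega$ or $\fs=\fc=\aleph_{\omega+1}$. Apply Theorem \ref{thm:main} or Theorem \ref{thm:sc}, respectively.

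Now suppose that no inner model has a measurable cardinal, and let $K$ be the Dodd--Jensen core model. By the covering lemma \cite{DJ}, every uncountable set of ordinals is contained in a set of the same size that belongs to $K$, and $(\mu^+)^K=\mu^+$ for every singular cardinal $\mu$. Moreover, $K$ satisfies GCH, and it satisfies $\square_\mu$ for all $\mu$ \cite{We}.

Let $\mu$ be singular. A $\square_\mu$-sequence of $K$ is then a $\square_\mu$-sequence in $V$. Each countable subset of $\mu$ is contained in one of the at most $\mu^+$ subsets of $\mu$ that lie in $K$ and have size $\aleph_1$. Since $\cof([\omega_1]^\omega)=\aleph_1$, we get $\cof([\mu]^\omega)\leq\mu^+$. So (b) of Theorem \ref{thm:main} holds.
\end{proof}

\section{Conclusions}

We have reduced Problem \ref{prob:main} to a narrow class of models. Combining our theorems with \cite{CR1} and \cite{RY}, a model with no pseudocompact MAD family must satisfy
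\[\aleph_\omega<\fs\leq\fa,\qquad\fb\neq\fs,\qquad\fb<\fc,\qquad\fc>\aleph_{\omega+1}.\]
It must also have $\fs<\fc$ or $\fc$ singular, and it must contain an inner model with a measurable cardinal.

Rodrigues and Tomita asked whether their two models contain pseudocompact MAD families of size $\fc$ \cite[Problem 3]{RT}. Both do, by Theorem \ref{thm:main}. Indeed, each model has a splitting family consisting of $\omega_1$ Cohen reals, so it satisfies $\fs=\omega_1$. More generally, if $\mathfrak h<\fc$ and $\fs<\aleph_\omega$, then Theorem \ref{thm:main} and \cite{HHM} give both a pseudocompact MAD family and a MAD family that is not pseudocompact.

The family of Proposition \ref{prop:B} is completely separable. Proving that proposition in ZFC would therefore also solve the problem of Erd\H os and Shelah on completely separable MAD families (see \cite{Sh}). That difficulty need not arise for Problem \ref{prob:main}, because $\fa<\fs$ is already covered, and $\fs\leq\fa$ yields a completely separable MAD family by \cite{MRS}. What remains of Problem \ref{prob:main} is exactly the following pair of questions.

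\begin{prob}
Does $\fs<\fb$ imply that there is a pseudocompact MAD family, with no assumption on $\cof([\fs]^\omega)$?
\end{prob}

\begin{prob}
Does $\fb<\fs\leq\fa$ imply that there is a pseudocompact MAD family, without assuming $P(\fs)$?
\end{prob}

\end{document}
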